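\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{bidual}{Biduality}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Iterated and mixed discriminants via the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

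\begin{abstract}
Sch\"afli's method detects tangent intersections by taking the discriminant of a
discriminant. Dickenstein, Di Rocco and Morrison extended it to systems of Laurent
polynomials with a common support. They showed that the resulting iterated
discriminant is either zero or the product of the mixed discriminant with powers of
certain Chow forms. We give a short proof of their theorem, based on biduality and
generic smoothness. A single application of the chain rule shows both that the mixed
discriminant is a simple factor and that the Chow forms are multiple factors. As a
complement, we identify the exponents of the Chow forms with intersection
multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic zero. Fix a finite
set $A\subset\Z^n$, and let $V$ be the vector space of \emph{$A$-polynomials}
$\sum_{a\in A}c_ax^a$. Equalities between discriminants are understood up to a
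nonzero constant factor.

Two quadrics with symmetric matrices $M_0,M_1$ fail to meet transversally exactly
when the discriminant of the binary form $\det(\lambda_0M_0+\lambda_1M_1)$ vanishes.
Sch\"afli used this classical device to compute hyperdeterminants. In larger formats
it produces extra factors, which Gelfand, Kapranov and Zelevinsky traced to the
singular locus of a smaller hyperdeterminant \cite[Ch.~14, \S4]{GKZ}; see also
\cite[\S5]{O}. Dickenstein, Di Rocco and Morrison \cite{DDM} extended this analysis
to an arbitrary support $A$. The purpose of this note is to simplify the proof of
their main theorem.

Evaluation at $x\in(K^*)^n$ is a linear form $\ev_x$ on $V$. The points $[\ev_x]$
form the dense open torus orbit of a projective toric variety $X_A\subset\PP(V^*)$.
The dual variety $X_A^\vee\subset\PP(V)$ is the closure of the set of
$A$-polynomials with a singular zero in $(K^*)^n$. If it is a hypersurface, then $A$
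is called \emph{non-defective}, and the irreducible equation $D_A$ of $X_A^\vee$ is
the \emph{$A$-discriminant}. We write $\delta$ for its degree.

Let $p=(p_0,\dots,p_r)\in V^{r+1}$. A common zero $x\in(K^*)^n$ of the $p_i$ is a
\emph{non-degenerate multiple root} if the gradients
$\nabla p_0(x),\dots,\nabla p_r(x)$ are linearly dependent while any $r$ of them are
independent (see also Remark~\ref{rem:isolated}). The closure of the set of systems
with such a root is the \emph{mixed discriminantal variety}. When it is a
hypersurface, its reduced equation is the \emph{mixed discriminant} $MD_{r,A}$
\cite{CCDRS,DDM}.

\begin{definition}[\cite{DDM}]\label{def:id}
Let $A$ be non-defective, and let $\Delta$ be the discriminant of forms of degree
$\delta$ in $\lambda_0,\dots,\lambda_r$. For $p\in V^{r+1}$ put
\[
P_\lambda=\lambda_0p_0+\dots+\lambda_rp_r,\qquad f_p(\lambda)=D_A(P_\lambda).
\]
The \emph{iterated discriminant} is the polynomial $ID_{r,A}(p)=\Delta(f_p)$.
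\end{definition}

In case (3) below, \cite{DDM} sets $ID_{r,A}=0$ by definition. We use the formula
$\Delta(f_p)$ in all cases and prove that it vanishes there.

\begin{thm*}[Dickenstein--Di Rocco--Morrison]
Let $A$ be non-defective, let $0\le r\le\dim X_A$, and let $\kappa$ be the
codimension of $\sing(X_A^\vee)$ in $X_A^\vee$. Then $MD_{r,A}$ is a non-constant
irreducible polynomial dividing $ID_{r,A}$, and the following hold.
\begin{enumerate}
\item If $\kappa>r$, then $ID_{r,A}=MD_{r,A}$.
\item If $\kappa=r$, then $ID_{r,A}=MD_{r,A}\prod_{k=1}^{\ell}Ch_{Y_k}^{\mu_k}$ with
all $\mu_k\ge2$. Here $Y_1,\dots,Y_\ell$ are the irreducible components of
$\sing(X_A^\vee)$ of codimension $r$ in $X_A^\vee$, and $Ch_{Y_k}$ is the Chow form
of $Y_k$.
\item If $\kappa<r$, then $ID_{r,A}=0$.
\end{enumerate}
\end{thm*}

The proof in \cite{DDM}, the only one we know for general $A$, has three stages.
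First, $MD_{r,A}$ is identified with the discriminant of a Cayley configuration,
using Katz's Hessian criterion and the product theorem of Weyman and Zelevinsky.
Next, the factorization is proved for an auxiliary polynomial defined by an
elimination ideal. Finally, that polynomial is compared with $ID_{r,A}$ through
Jouanolou's theory of resultants. The exponents of $MD_{r,A}$ and of the Chow forms
are treated by separate computations, the second of which is written out for $r=1$.

We bypass these three stages by differentiating $ID_{r,A}$ itself. If $f_p$ is
singular at $\lambda$, then for all $q\in V^{r+1}$, with
$Q_\lambda=\sum\lambda_iq_i$,
\begin{equation}\label{eq:chain}
d(ID_{r,A})_p(q)\;=\;c\cdot (dD_A)_{P_\lambda}(Q_\lambda),
\end{equation}
where the constant $c$ is nonzero if $f_p$ has a single node and no other
singularity. The right side vanishes wherever a Chow form does, so the Chow forms
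are multiple factors. It is nonzero at a general zero of $MD_{r,A}$, so $MD_{r,A}$
is a simple factor. The key point is that, at such a zero $p$, the tangent
hyperplane to $\{MD_{r,A}=0\}$ determines the singular point of $f_p$.

Several ingredients come from earlier work. From \cite{DDM} we take the incidence
scheme $\Sigma$ and its splitting into two parts, the use of biduality to recover
the root, the Hessian of $D_A$ as the differential of the Gauss map, and the idea
of proving $\mu_k\ge2$ by differentiation. Lemma~\ref{lem:disc} is classical; Poonen
and Stoll \cite{PS} prove it, and the resulting criterion for a discriminant to
vanish to order one, in much greater generality. Lemma~\ref{lem:one} adapts the
usual proof of biduality, and reflects the rank one property of conormal vectors to
associated hypersurfaces \cite[Ch.~4, \S3]{GKZ}, \cite{Kohn}. No result of
\cite{DDM} is assumed.

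Section~\ref{sec:example} illustrates \eqref{eq:chain} on an example.
Section~\ref{sec:mixed} describes the mixed discriminant in terms of $\Sigma$, and
Section~\ref{sec:iterated} proves the Theorem. In Subsection~\ref{ssec:exponents},
which is not needed for that proof, we compute the exponents $\mu_k$.

\section{A motivating example}\label{sec:example}

\begin{example}\label{ex:cubic}
Take $A=\{0,1,2,3\}$ and $r=1$, so that $MD_{1,A}$ is the resultant of two cubics.
For $p_0=x^3+sx$ and $p_1=x+1$ we find
\[
f_p(1,t)=-4(s+t)^3-27t^2,\qquad ID_{1,A}(p)=(s+1)\,s^3 .
\]
At both zeros of $ID_{1,A}$ the form $f_p$ has exactly one double root, so $c\ne0$
in \eqref{eq:chain}. For $s=-1$ the double root is $t=-2$. It corresponds to the
cubic $(x+1)^2(x-2)$, where $dD_A\neq0$, and we see the simple factor $s+1$ coming
from the resultant. For $s=0$ the double root is $t=0$. It corresponds to the cubic
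$x^3$, where $dD_A=0$, and we see a multiple factor.
\end{example}

\section{The mixed discriminant and the incidence scheme}\label{sec:mixed}

For $r=0$ we have $ID_{0,A}=D_A=MD_{0,A}$ and $\kappa>0$, so the Theorem holds. From
now on $A$ is non-defective and $1\le r\le\dim X_A$. We use the following form of
\cite[Ch.~1, Theorem~1.1]{GKZ}.

\begin{bidual}
Let $U$ be a finite-dimensional vector space, and let $X\subset\PP(U^*)$ be an
irreducible variety whose dual is defined by an irreducible form $F$ on $U$. Then
$X$ is the closure of the set of points $[dF_\xi]$ with $F(\xi)=0$ and
$dF_\xi\ne0$. For such a $\xi$, the hyperplane $\xi$ is tangent to $X$ at a smooth
point $y$ if and only if $y=[dF_\xi]$.
\end{bidual}

In particular $\delta\ge2$, since $X_A$ is not a point. Write $D=D_A$, and let
\[
Z=\{\xi\in V: D(\xi)=0\},\qquad S=\{\xi\in V: dD_\xi=0\}
\]
be the cones over $X_A^\vee$ and its singular locus, so that $\kappa=\codim_ZS$. (If
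$X_A^\vee$ is smooth, then $S=\{0\}$ and $\kappa=|A|-1>r$.) Put $E=V^{r+1}$ and
$e=\dim E$, and let $\pi\colon E\times\PP^r\to E$ be the projection.

\begin{definition}
The \emph{incidence scheme} $\Sigma\subset E\times\PP^r$ is defined by the equations
\[
\frac{\partial f_p}{\partial\lambda_i}(\lambda)=dD_{P_\lambda}(p_i)=0,
\qquad i=0,\dots,r.
\]
We denote by $\Sigma^\circ$ its open part where $P_\lambda\notin S$, and by $W$ the
closure of $\pi(\Sigma^\circ)$.
\end{definition}

On the chart $\lambda_0=1$, take $\xi=P_\lambda$ as a coordinate in place of $p_0$.
By Euler's formula the equations of $\Sigma$ become
\begin{equation}\label{eq:chart}
D(\xi)=0,\qquad dD_\xi(p_1)=\dots=dD_\xi(p_r)=0.
\end{equation}
On this chart, and likewise on the others, $\Sigma^\circ$ is therefore the product
of $K^r$ with a vector bundle of rank $r(|A|-1)$ over $Z\setminus S$. Hence
\emph{$\Sigma^\circ$ is smooth and irreducible of dimension $e-1$.}

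\begin{proposition}\label{prop:mixed}
The variety $W$ is the mixed discriminantal variety, and it is an irreducible
hypersurface in $E$.
\end{proposition}

\begin{proof}
Consider
\[
J=\{(p,\lambda,x)\in E\times\PP^r\times(K^*)^n:\
p_0(x)=\dots=p_r(x)=0,\ \nabla P_\lambda(x)=0\}.
\]
Its fibers over $\PP^r\times(K^*)^n$ are linear spaces, permuted transitively by
$GL_{r+1}\times(K^*)^n$, so $J$ is irreducible. We compare two open subsets of $J$.

The first is the set where $x$ is a non-degenerate multiple root. It is nonempty:
as $r\le\dim X_A$, we can choose $p_1,\dots,p_r$ vanishing at $x$ with independent
gradients, and put $p_0=-(p_1+\dots+p_r)$. The second is the set where
$P_\lambda\notin S$. By biduality, its image in $E\times\PP^r$ consists of the
points of $\Sigma^\circ$ for which $[dD_{P_\lambda}]$ lies in the open orbit of
$X_A$, and these form a dense open subset of $\Sigma^\circ$. Both subsets are thus
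dense in $J$, and their images in $E$ have the same closure. This proves the first
assertion.

Since $\dim\Sigma^\circ=e-1$, it remains to find a point of $\Sigma^\circ$ that is
isolated in its fiber over $E$. The Gauss map $\xi\mapsto[dD_\xi]$ from
$Z\setminus S$ to $X_A$ is dominant, so its differential at a general $\xi$ has rank
$\dim X_A\ge r$. This differential sends $v\in T_\xi Z=\ker dD_\xi$ to the
restriction of $d^2D_\xi(v,\cdot)$ to $T_\xi Z$. So the symmetric form $d^2D_\xi$
has rank at least $r$ on $T_\xi Z$, and there are $p_1,\dots,p_r\in T_\xi Z$ with
$\det\bigl(d^2D_\xi(p_i,p_j)\bigr)\ne0$. With $p_0=\xi$, the point $(1:0:\dots:0)$
is a node of $f_p$, hence an isolated singular point.
\end{proof}

\begin{remark}\label{rem:isolated}
The definition in \cite{DDM} also calls the root isolated. For $r+1<n$ no solution
of the system is isolated, and we omit the word, as the proofs in \cite{DDM} do. If
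$\dim X_A=n$, then $\dim J=e-1=\dim W$, so a general system in $W$ has finitely many
multiple roots. Asking the root to be isolated among the multiple roots then gives
the same variety.
\end{remark}

\section{The iterated discriminant}\label{sec:iterated}

For an irreducible component $Y$ of $S$, put
$\Sigma_Y=\{(p,\lambda):P_\lambda\in Y\}$ and $C_Y=\pi(\Sigma_Y)$. In the
coordinates of \eqref{eq:chart}, $\Sigma_Y$ is $Y\times V^r\times K^r$. So $C_Y$ is
closed and irreducible, of dimension at most $e-1+r-\codim_ZY$. There are three
possibilities.
\begin{itemize}
\item If $\codim_ZY>r$, then $C_Y$ has codimension at least two.
\item If $\codim_ZY=r$, then $C_Y$ is a hypersurface which determines $Y$, and its
irreducible equation is the \emph{Chow form} $Ch_Y$ \cite[Ch.~3, \S2]{GKZ}.
\item If $\codim_ZY<r$, then $C_Y=E$, because a projective variety of codimension at
most $r$ meets every $r$-plane.
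\end{itemize}

The fiber $\Sigma_p$ of $\Sigma$ over $p\in E$ is the \emph{singular scheme} of
$f_p$, that is, the subscheme of $\PP^r$ defined by its partial derivatives. The
irreducible polynomial $\Delta$ vanishes exactly at the forms whose singular scheme
is nonempty. As $\pi$ is proper, it follows that
\begin{equation}\label{eq:zeros}
\{ID_{r,A}=0\}\;=\;\pi(\Sigma)\;=\;W\cup\bigcup_YC_Y .
\end{equation}
The next two lemmas control the exponents.

\begin{lemma}\label{lem:disc}
Let $f$ be a form of degree $\delta$ that is singular at $\lambda$. There is a
constant $c$ such that $d\Delta_f(g)=c\,g(\lambda)$ for all forms $g$ of degree
$\delta$. If the singular scheme of $f$ is a single reduced point, then $c\ne0$.
\end{lemma}

\begin{proof}
If $d\Delta_f=0$, take $c=0$. Otherwise the formula is biduality for the Veronese
variety, whose dual is defined by $\Delta$.

The scheme of pairs $(g,\lambda')$ with $\nabla g(\lambda')=0$ is a vector bundle
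over $\PP^r$, hence smooth, and it maps properly onto the reduced hypersurface
$\{\Delta=0\}$. Suppose that the fiber over $f$ is one reduced point. Over a
neighborhood of $f$ the map is then finite, and a closed immersion by Nakayama's
lemma. Being surjective, it is an isomorphism there. So $\{\Delta=0\}$ is smooth at
$f$, that is, $d\Delta_f\ne0$.
\end{proof}

\begin{lemma}\label{lem:one}
Assume $\kappa\ge r$. For general $p\in W$, the fiber $\Sigma_p$ is a single reduced
point, and this point lies in $\Sigma^\circ$.
\end{lemma}

\begin{proof}
By generic smoothness \cite[III, Corollary~10.7]{H}, a general
$p\in W$ is a smooth point of $W$, lies in $\pi(\Sigma^\circ)$, and has the property
that $\Sigma^\circ\to W$ is \'etale at every point above it. Since $\kappa\ge r$,
each $C_Y$ has dimension at most $\dim W$, so we may also assume that $p$ lies on no
$C_Y$ different from $W$. The part of $\Sigma_p$ in $\Sigma^\circ$ is nonempty and
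reduced, and it suffices to show that $\Sigma_p$ has only one point.

Put $N_\lambda=\{q\in E:Q_\lambda=0\}$. We claim that
\[
N_\lambda\subset T_pW\qquad\text{for every }\lambda\in\Sigma_p .
\]
If $P_\lambda$ lies in a component $Y$ of $S$, then $p+N_\lambda\subset C_Y$, and
$C_Y=W$ by the choice of $p$; the claim follows. Otherwise
$(p,\lambda)\in\Sigma^\circ$. The function $D(P_\lambda)$ vanishes on
$\Sigma^\circ$, and so do its derivatives with respect to $\lambda$. Hence every
tangent vector $(q,\dot\lambda)$ to $\Sigma^\circ$ at $(p,\lambda)$ satisfies
$dD_{P_\lambda}(Q_\lambda)=0$. These vectors $q$ fill the hyperplane $T_pW$, and
$dD_{P_\lambda}\neq0$. Therefore $T_pW=\{q:dD_{P_\lambda}(Q_\lambda)=0\}$, which
contains $N_\lambda$.

For distinct $\lambda,\lambda'\in\PP^r$ we have $N_\lambda+N_{\lambda'}=E$, since
after a change of coordinates these spaces are $\{q_0=0\}$ and $\{q_1=0\}$. As
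$T_pW\ne E$, the fiber has only one point.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Proposition~\ref{prop:mixed} and \eqref{eq:zeros}, $MD_{r,A}$ is the irreducible
equation of $W$ and divides $ID_{r,A}$. If $\kappa<r$, then some $C_Y$ equals $E$,
so $ID_{r,A}=0$.

Let $\kappa\ge r$. By \eqref{eq:zeros}, $ID_{r,A}$ is nonzero, and its irreducible
factors are $MD_{r,A}$ and the Chow forms of the components $Y$ with
$\codim_ZY=r$. There are no such components if $\kappa>r$. The derivative of
$p\mapsto f_p$ in the direction $q$ is the form
$\lambda\mapsto dD_{P_\lambda}(Q_\lambda)$. So the chain rule and
Lemma~\ref{lem:disc} give \eqref{eq:chain}: for $(p,\lambda)\in\Sigma$,
\[
d(ID_{r,A})_p(q)=c\cdot dD_{P_\lambda}(Q_\lambda)\qquad\text{for all }q\in E.
\]

For $p\in C_Y$, choose $\lambda$ with $P_\lambda\in Y$. Then $dD_{P_\lambda}=0$, so
$d(ID_{r,A})$ vanishes identically on $C_Y$. Hence every Chow form occurs with
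exponent at least two.

For general $p\in W$, Lemmas~\ref{lem:one} and~\ref{lem:disc} give
$dD_{P_\lambda}\ne0$ and $c\ne0$, so $d(ID_{r,A})_p\ne0$. Hence $MD_{r,A}$ occurs
with exponent one, and in particular differs from all the Chow forms.
\end{proof}

\subsection{The exponents}\label{ssec:exponents}

The proof is now complete, but the equations \eqref{eq:chart} also give the value of
$\mu_k$. The answer is the local term familiar from Teissier's generalization of the
Pl\"ucker formula; see \cite{L}. Exponents for other iterated discriminants are
computed in \cite{BM}, and for limits of discriminants under degeneration in
\cite{BB}.

\begin{proposition}\label{prop:mu}
Assume $\kappa=r$, and let $Y$ be a component of $S$ with $\codim_ZY=r$. The
exponent $\mu$ of $Ch_Y$ in $ID_{r,A}$ is the length of the local ring of $\Sigma$
along $\Sigma_Y$. By \eqref{eq:chart}, this is the intersection multiplicity along
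$Y$ of $Z$ with $r$ generic polar hypersurfaces $\{\xi:dD_\xi(p_i)=0\}$.
\end{proposition}

\begin{proof}
We use Poisson's formula \cite[\S2.7]{Jou}. Let $G_0,\dots,G_r$ be forms of positive
degree in $\lambda_0,\dots,\lambda_r$ over a local ring $\OO$, and suppose that the
resultant of the restrictions of $G_1,\dots,G_r$ to $\lambda_0=0$ is a unit. Then
$B=\OO[t_1,\dots,t_r]/(G_1(1,t),\dots,G_r(1,t))$ is free of finite rank over $\OO$,
and $\Res(G_0,\dots,G_r)$ is a unit times the determinant of multiplication by
$G_0(1,t)$ on $B$.

Let $\OO$ be the discrete valuation ring of $E$ along $C_Y$, and let
$G_i=\partial f_p/\partial\lambda_i$. Then $\Res(G_0,\dots,G_r)=ID_{r,A}$
\cite[Ch.~13, Proposition~1.7]{GKZ}, and the restricted resultant is
$ID_{r-1,A}(p_1,\dots,p_r)$. The latter is nonzero by the Theorem. It does not
involve $p_0$, whereas $Ch_Y$ does by symmetry, so it is a unit of $\OO$. By the
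Smith normal form, $\mu$ is the length of the $\OO$-module $B/G_0(1,t)B$.

This Artinian ring is the coordinate ring of $\Sigma\cap\{\lambda_0\ne0\}$ over
$\OO$. Since $W\ne C_Y$ and distinct components have distinct Chow forms, $\Sigma_Y$
is the only component of $\Sigma$ whose image contains $C_Y$. Moreover
$\Sigma_Y\to C_Y$ is birational: at a smooth point $p$ of $C_Y$, the condition
$P_\lambda\in Y$ forces $N_\lambda\subset T_pC_Y$, which determines $\lambda$ as in
Lemma~\ref{lem:one}. So $B/G_0(1,t)B$ is the local ring of $\Sigma$ along
$\Sigma_Y$, and it has the same residue field as $\OO$. Its length is therefore
$\mu$.
\end{proof}

For instance, let $r=1$, and suppose that at a general point of $Y$ the variety $Z$
is formally the product of a smooth germ and a plane curve germ. A generic polar
meets a node $uv=0$ with multiplicity $2$, and a cusp $u^2=v^3$ with multiplicity
$3$, as in Example~\ref{ex:cubic}. These are the exponents predicted in
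\cite[Conjecture~4.9]{DDM} for the double point locus and the cusp locus. We do not
address whether those loci have these transversal types for every $A$.

\end{document}
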